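\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\setlist{noitemsep}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rgcat}{\mathsf{RgCat}}
\newcommand{\rgcalc}{\mathsf{RgCalc}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\syn}{\operatorname{\mathbf{syn}}}
\newcommand{\prd}{\operatorname{\mathbf{prd}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\id}{\mathrm{id}}
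\newcommand{\true}{\mathtt{true}}
\newcommand{\cp}{\mathbin{\fatsemi}}
\newcommand{\tp}{^\dagger}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\wh}{\widehat}

\title{The Conservative Reflections of Regular Calculi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fong and Spivak compare regular categories with regular calculi by means of a syntactic category construction. We show that this construction is the fibrant replacement for a uniquely determined Quillen model structure on their category of regular calculi, and that the fibrant objects are exactly the regular categories. We then find all constructions of this kind. Every bireflection of regular calculi whose unit reflects entailment is given by splitting a class of partial equivalence relations. The same classes describe the weak equivalences of every model structure in which they reflect entailment and include the equivalences. In particular, exact completion is the largest conservative completion. The main step is a definability theorem: a pure epimorphism of regular theories that is bijective on types is invertible.

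\medskip\noindent
Keywords: regular logic, model category, exact completion, Beth definability
\end{abstract}

\section{Introduction}

A theory in regular logic can speak of more objects than it has types. With $=$, $\true$, $\wedge$, and $\exists$ it can describe a product of types, a subset of that product, or a quotient of that subset. Each of these is specified by a formula $E$ satisfying
\[
E(x,x')\vdash E(x',x)\qquad\text{and}\qquad E(x,x')\wedge E(x',x'')\vdash E(x,x''),
\]
that is, by a partial equivalence relation, or \emph{per}. To \emph{split} $E$ is to provide a type that realizes it. A splitting of a mere subset is called a \emph{tabulation}.

Fong and Spivak \cite{FS} package regular theories as \emph{regular calculi}. They construct a fully faithful functor $\prd\colon\rgcat\to\rgcalc$, which takes a regular category to its calculus of predicates, and a syntactic category functor $\syn$ in the other direction. Their main theorem \cite[Theorem 8.5]{FS} says that $\syn$ is left adjoint to $\prd$, with a counit that is an equivalence. The adjunction must be understood up to isomorphism, since no strict one exists (Proposition~\ref{prop.nogo}).

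Our first aim is to identify the structure that the 1-category $\rgcalc$ does carry. Call a morphism $F$ of calculi a \emph{syntactic equivalence} if $\syn F$ is an equivalence of categories. The 2-cells mentioned below are homomorphisms between interpretations (Definition~\ref{def.twocell}).

\begin{theorem}\label{thm.main}
There is exactly one model structure on $\rgcalc$ whose weak equivalences are the syntactic equivalences and in which every $\prd\cR$ is fibrant. It has the following properties.
\begin{enumerate}
\item The cofibrations are the morphisms that are injective on types, and the fibrations are those that lift tabulations. The structure is $\Cat$-enriched, and is cofibrantly generated by morphisms between finitely presented calculi.
\item The 2-functor $\prd$ is 2-fully faithful, and the fibrant objects are exactly the calculi isomorphic to some $\prd\cR$.
\item The unit $P\to\prd\syn P$ is a trivial cofibration, and the induced functor
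\[\rgcat(\syn P,\cR)\longrightarrow\rgcalc(P,\prd\cR)\]
is an equivalence that is surjective on objects.
\item The $\infty$-categorical localization of the 1-category $\rgcalc$ at the syntactic equivalences is the $(2,1)$-category of regular categories.
\end{enumerate}
\end{theorem}

Our second and principal aim is to decide what else could take the place of regular categories in such a theorem. We ask only that completing a theory should not change what it proves. A morphism is \emph{conservative} if it reflects entailment. Write $\Iso(P,S)$ for the groupoid of morphisms $P\to S$ and invertible 2-cells.

\begin{definition}\label{def.main}
A class $\cF$ of calculi, closed under equivalence, is \emph{conservatively bireflective} if every calculus $P$ has a conservative morphism $P\to P'$ with $P'\in\cF$, such that $\Iso(P',S)\to\Iso(P,S)$ is an equivalence for all $S\in\cF$.

A \emph{splitting rule} $\cD$ assigns to each calculus $P$ a set $\cD(P)$ of pers, in such a way that every morphism $P\to Q$ carries $\cD(P)$ into $\cD(Q)$. A calculus $S$ is \emph{$\cD$-complete} if every per in $\cD(S)$ splits.
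\end{definition}

Each splitting rule has a completion functor, constructed in Section~\ref{sec.model}. Let $\cW_\cD$ be the class of morphisms that it sends to equivalences.

\begin{theorem}\label{thm.classification}
\leavevmode
\begin{enumerate}
\item A class of calculi is conservatively bireflective iff it is the class of $\cD$-complete calculi for some splitting rule $\cD$.
\item Let $\cW$ be a class of conservative morphisms that contains the equivalences. Then $\cW$ is the class of weak equivalences of a model structure on $\rgcalc$ iff $\cW=\cW_\cD$ for some splitting rule $\cD$.
\end{enumerate}
In particular, the exact categories form the smallest conservatively bireflective class.
\end{theorem}

No accessibility is assumed, and nothing is assumed about the cofibrations. Neither hypothesis on $\cW$ can be dropped (Remark~\ref{rem.sharp}).

The difficulty is that a reflection might add predicates that are determined uniquely without being given by a formula. Such implicit definitions do occur in regular logic (Example~\ref{ex.beth}). We prove that any implicit definition that stays conservative under every change of base is explicit (Theorem~\ref{thm.beth}).

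\subsection*{Related work}

The universal property of the syntactic category, up to equivalence, is classical \cite[D1.4]{Joh}; for doctrines see \cite{MPR}. Fong and Spivak proposed a 2-dimensional version of their theorem, and clingman, Fong, and Spivak state one for a more general notion of regular calculus \cite{CFS}. We claim no novelty for that biadjunction. The construction of regular and exact categories by splitting symmetric idempotents is that of Freyd and Scedrov \cite{FrS}; see also \cite{Nes}. Its logical counterpart is Morita extension, studied by Barrett and Halvorson \cite{BH} and by Tsementzis \cite{Tse}. These works construct particular completions, whereas Theorem~\ref{thm.classification} shows that the method yields all conservative ones.

The closest precedent for Theorem~\ref{thm.main} is due to Kanalas \cite{Kan}, who exhibits pretoposes as the fibrant coherent categories. He uses a $(2,1)$-model structure, because the 1-category of coherent categories lacks limits and colimits. Our construction follows the pattern of the Morita model structures on categories and operads \cite{DT,CG}, of Lack's model structures on 2-categories \cite{Lack}, and of reflective factorization systems \cite{CHK}.

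Conceptual completeness for regular logic \cite{Mak,DTY} also singles out exact categories, but it makes use of all homomorphisms of models. Definition~\ref{def.main} gives access only to isomorphisms, and Theorem~\ref{thm.beth} is what bridges this gap. The idea of extracting new types from a pushout of theories, used in Theorem~\ref{thm.rigid}, is in the spirit of Pitts's approach to conceptual completeness \cite{Pit}.

\subsection*{Outline}

Section~\ref{sec.background} reviews regular calculi and introduces their 2-cells. Section~\ref{sec.pers} develops splittings, and Section~\ref{sec.model} builds a model structure from any splitting rule. Section~\ref{sec.beth} proves the definability theorem, from which Section~\ref{sec.classification} derives Theorem~\ref{thm.classification}. Section~\ref{sec.regular} returns to regular categories, proves Theorem~\ref{thm.main}, and settles how strict the adjunction can be.

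\subsection*{Notation and homotopical background}

Regular categories in $\rgcat$ are small. Morphisms of calculi are composed by juxtaposition. Relations are composed in diagrammatic order, using $\cp$, and $\rho\tp$ is the transpose of $\rho$. A single letter $x$ may stand for a tuple of variables.

A \emph{model structure} on a complete and cocomplete category consists of classes $\cW$, $\mathrm{Cof}$, and $\mathrm{Fib}$ such that $\cW$ has the two-out-of-three property and both $(\mathrm{Cof},\mathrm{Fib}\cap\cW)$ and $(\mathrm{Cof}\cap\cW,\mathrm{Fib})$ are weak factorization systems. On a 2-category with tensors and cotensors, it is \emph{$\Cat$-enriched} if for each cofibration $i\colon A\to B$ and fibration $p\colon X\to Y$ the functor
\begin{equation}\label{eqn.sm7}
\Hom(B,X)\longrightarrow\Hom(A,X)\times_{\Hom(A,Y)}\Hom(B,Y)
\end{equation}
is an isofibration, and is an equivalence whenever $i$ or $p$ lies in $\cW$.

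\section{Background on regular calculi}\label{sec.background}

We first explain why one may reason in a regular calculus using formulas, and then make $\rgcalc$ into a 2-category.

\subsection{Calculi as theories}

For a set $T$ of types, an object of the regular category $\mathsf{FRg}(T)$ is a finite list $\Gamma$ of types together with a finite set $\Sigma\subseteq T$ containing its entries \cite[\S4.1]{FS}. A morphism $(\Gamma,\Sigma)\to(\Gamma',\Sigma')$ requires $\Sigma'\subseteq\Sigma$, and is a type-preserving function from the positions of $\Gamma'$ to those of $\Gamma$. We write $\Gamma$ alone when $\Sigma$ is minimal.

A \emph{regular calculus} is a set $T$ with a lax symmetric monoidal, order-enriched functor $P$ from the relations in $\mathsf{FRg}(T)$ to posets, whose laxators are right adjoints. A morphism is a function on types together with a monoidal natural transformation. Each arrow $f$ of $\mathsf{FRg}(T)$ gives an adjunction $f_!\dashv f^*$ between posets.

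By a \emph{theory} we mean a set of types and a meet-semilattice $P(\Gamma)$ for each list $\Gamma$, with operations of substitution, equality, and existential quantification that obey the rules of regular logic. A morphism of theories sends types to types and predicates to predicates, preserving all the operations.

\begin{lemma}\label{lem.theories}
Restriction to lists is an equivalence from $\rgcalc$ to the category of theories.
\end{lemma}
\begin{proof}
Write $\boxtimes$ for the binary laxator of a calculus $P$. Each value of $P$ is a meet-semilattice, with $\varphi\wedge\psi=\delta^*(\varphi\boxtimes\psi)$ \cite[\S4.2]{FS}. The right adjoints $f^*$ preserve finite meets, and naturality gives $\varphi\boxtimes\psi=\pi_1^*\varphi\wedge\pi_2^*\psi$. The Beck--Chevalley condition for a pullback is the image under $P$ of an equation between relations. So is the Frobenius law $f_!(\varphi\wedge f^*\psi)=f_!\varphi\wedge\psi$, once both sides are written as operations on $\varphi\boxtimes\psi$. Thus we have a theory, with $\exists$ given by $\pi_!$ and equality by $\delta_!\true$.

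Given $(\Gamma,\Sigma)$, let $\Delta$ list the elements of $\Sigma$. The projection $\Gamma\Delta\to\Gamma$ factors as a regular epimorphism $q$ onto $(\Gamma,\Sigma)$ followed by a monomorphism $m$. Since $q_!q^*=\id$ and $m^*m_!=\id$, Frobenius shows that $m_!$ identifies $P(\Gamma,\Sigma)$ with the predicates in $P(\Gamma)$ below $\exists y{:}\Delta.\,\true$. Every relation is a cograph followed by a graph, so $P$ is recovered from its theory. By the same formulas, morphisms of theories extend uniquely to morphisms of calculi. Finally, every theory arises from a calculus, namely from the subobject posets of its syntactic category.
\end{proof}

From now on we identify calculi with theories, and contexts are lists. Calculi are the models of a finitary essentially algebraic theory, so $\rgcalc$ is locally finitely presentable. Limits are computed on types and on predicates. We write $\langle\text{types};\text{relation symbols}\mid\text{axioms}\rangle$ for the calculus given by a presentation. A colimit is formed by taking the colimit of the sets of types and merging the presentations.

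The types of $\prd\cR$ are the objects of $\cR$, and its predicates are the subobjects of finite products. A \emph{model} of $P$ in $\cR$ is a morphism $P\to\prd\cR$; models in $\Set$ are defined in the same way. We use the completeness theorem: an entailment that holds in all $\Set$-models of $P$ holds in $P$ \cite[D1.5]{Joh}.

\subsection{The 2-category of regular calculi}

A \emph{function} $s\to t$ in a calculus is a total, single-valued predicate in context $(s,t)$. It is a \emph{bijection} if its transpose is also a function, and then $s$ and $t$ are \emph{isomorphic}.

\begin{definition}\label{def.twocell}
Let $F,G\colon P\to Q$ be morphisms. A \emph{2-cell} $\alpha\colon F\Rightarrow G$ is a family of functions $\alpha_t\colon Ft\to Gt$ such that
\[F\varphi(x)\wedge\alpha_\Gamma(x,x')\vdash G\varphi(x')\qquad\text{for all }\varphi\in P(\Gamma),\]
where $\alpha_\Gamma$ is the conjunction of the components along $\Gamma$. We write $\Hom(P,Q)$ for the resulting category.
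\end{definition}

Composition and whiskering are componentwise. The interchange law holds because a 2-cell preserves, among other predicates, the components of another 2-cell. For models, 2-cells are the usual homomorphisms.

A morphism $F$ is \emph{fully faithful} if each map $P(\Gamma)\to Q(F\Gamma)$ is bijective. It is conservative iff each of these maps is injective. Any function $u$ into the types of $Q$ determines a \emph{restriction} $u^*Q$, with $(u^*Q)(\Gamma)=Q(u\Gamma)$, and a fully faithful morphism $u^*Q\to Q$.

\begin{lemma}\label{lem.basic}
\leavevmode
\begin{enumerate}
\item \textup{(Transport)} Given $F\colon P\to Q$ and bijections $\alpha_t\colon Ft\to u_t$, there is a unique morphism $G$ for which $\alpha$ is an invertible 2-cell $F\Rightarrow G$.
\item \textup{(Lifting)} If $p\colon X\to Y$ is fully faithful, then lifts of $P\to Y$ through $p$ correspond to lifts of its function on types, and $\Hom(P,X)\to\Hom(P,Y)$ is fully faithful.
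\item A morphism is an equivalence iff it is fully faithful and every type of its codomain is isomorphic to one in its image.
\item There is a weak factorization system whose left class consists of the morphisms injective on types, and whose right class consists of the fully faithful morphisms surjective on types.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i) we must set $G\varphi=F\varphi\cp\alpha_\Gamma$, and composition with bijections commutes with the operations of regular logic. Part (ii) holds because predicates lift uniquely.

For (iii), suppose $F\colon P\to Q$ has the two properties. Transport $\id_Q$ into the image of $F$ and lift it to $G\colon Q\to P$. Then $FG\cong\id$, and $GF\cong\id$ by (ii). Conversely, if $G$ is a pseudo-inverse, then $FG$ and $GF$ are fully faithful by the formula in (i). Hence $G$ is conservative, and so $F$ is fully faithful. Each type $s$ of $Q$ is isomorphic to $FGs$.

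In (iv), both classes are closed under retracts, and lifts exist by (ii). A morphism $P\to Q$ factors through the restriction of $Q$ to the disjoint union of the two sets of types.
\end{proof}

\begin{lemma}\label{lem.prd}
The functor $\rgcat(\cR,\cR')\to\Hom(\prd\cR,\prd\cR')$ is an isomorphism of categories.
\end{lemma}
\begin{proof}
The functions in $\prd\cR$ are the graphs of arrows, so a morphism $F$ of calculi induces a functor. It is regular, since terminal objects, pullbacks, and regular epimorphisms are characterized by regular sequents about graphs. A subobject with legs $f_i$ is the predicate $\exists y.\bigwedge_i f_i(y)=x_i$, so $F$ is $\prd$ of this functor. For the same reason, a family of arrows preserves all predicates iff it preserves graphs, that is, iff it is natural.
\end{proof}

\section{Splitting partial equivalence relations}\label{sec.pers}

This section shows that adjoining splittings is a free construction, and recognizes regular and exact categories by the splittings they contain.

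\subsection{The calculus of pers}

\begin{definition}
A \emph{per} of $P$ is a context $\Gamma$ with a symmetric, transitive predicate $E\in P(\Gamma\Gamma)$. A \emph{splitting} of $E$ is a type $t$ with a predicate $\rho\in P(\Gamma,t)$ such that
\[\rho\cp\rho\tp=E\qquad\text{and}\qquad\rho\tp\cp\rho=\id_t.\]
A morphism $j\colon P\to Q$ is \emph{dense} if for each type $s$ of $Q$ there are a context $\Gamma$ of $P$ and a predicate $\rho\in Q(j\Gamma,s)$ with $\rho\tp\cp\rho=\id_s$. A \emph{Morita equivalence} is a dense, fully faithful morphism.
\end{definition}

The equation $\rho\tp\cp\rho=\id$ says that $\rho$ is a partial surjection, and it implies that $\rho\cp\rho\tp$ is a per. So a fully faithful $j$ is a Morita equivalence iff each type of $Q$ splits $jE$ for some per $E$ of $P$.

The pers of $P$ are the types of a calculus $\wh P$, with
\[
\wh P(E_1,\dots,E_n)=\Big\{\varphi\in P(\Gamma_1\cdots\Gamma_n)\;\Big|\;\varphi(x')=\exists x.\,\varphi(x)\wedge\textstyle\bigwedge_iE_i(x_i,x_i')\Big\}.
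\]
Equality on the type $E$ is $E$ itself, and $\true$ is $\bigwedge_iE_i(x_i,x_i)$. Meets and quantifiers are those of $P$, and substitution is that of $P$ followed by the meet with the new $\true$. This is the standard description of subobjects in an exact completion \cite[A3.3]{Joh}. A morphism $F$ induces $\wh F\colon E\mapsto FE$, which is fully faithful if $F$ is. Sending a type to its equality predicate gives a natural morphism $\eta\colon P\to\wh P$ that is fully faithful and injective on types.

\begin{lemma}\label{lem.hat}
\leavevmode
\begin{enumerate}
\item A splitting $(t,\rho)$ of $E$ is the same thing as a bijection $\rho\colon E\to\eta t$ in $\wh P$. In particular, any two types that split $E$ are isomorphic.
\item If $F\cong G\colon P\to S$, then $FE$ splits iff $GE$ does.
\item Every per of $\wh P$ splits. The image under $\eta$ of a per $E$ of $P$ is split by the type $E$, through the predicate $E$.
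\end{enumerate}
\end{lemma}
\begin{proof}
The two equations of a splitting imply $E\cp\rho=\rho$, so that $\rho\in\wh P(E,\eta t)$, and they then say that $\rho$ is a bijection. For (ii), an invertible 2-cell $\alpha$ gives a bijection $FE\cp\alpha_\Gamma\colon FE\to GE$ in $\wh S$. For (iii), a per $D$ of $\wh P$ on $(E_1,\dots,E_n)$ is also a per of $P$ on $\Gamma_1\cdots\Gamma_n$, and hence a type of $\wh P$. Since $D\cp D\tp=D=D\tp\cp D$, that type splits $D$ through the predicate $D$.
\end{proof}

\subsection{Extension along Morita equivalences}

Let $j\colon P\to Q$ be a Morita equivalence. For each type $s$ of $Q$ choose a per $(\Gamma_s,E_s)$ of $P$ and a splitting $(s,\rho_s)$ of $jE_s$. For $\varphi\in Q(s_1,\dots,s_n)$, let $\varphi^\flat$ be the predicate of $P$ determined by the first equation below; the second follows.
\begin{equation}\label{eqn.flat}
j\varphi^\flat(x)=\exists y.\,\varphi(y)\wedge\textstyle\bigwedge_i\rho_{s_i}(x_i,y_i),
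\qquad
\varphi(y)=\exists x.\,j\varphi^\flat(x)\wedge\bigwedge_i\rho_{s_i}(x_i,y_i).
\end{equation}

\begin{lemma}[Extending morphisms]\label{lem.extend}
Suppose $j$ is injective on types, and let $F\colon P\to S$. Then $G\mapsto(Gs,G\rho_s)_s$ is a bijection from the morphisms $G\colon Q\to S$ with $Gj=F$ to the families of splittings of the pers $FE_s$, where $s$ ranges over the types outside the image of $j$.
\end{lemma}
\begin{proof}
For $s=jt$ we may take $E_s$ and $\rho_s$ to be equality. Injectivity then follows from the second equation in \eqref{eqn.flat}.

Suppose given splittings $(u_s,\sigma_s)$, and put $(u_{jt},\sigma_{jt})=(Ft,\id)$. Transport $\eta\colon Q\to\wh Q$ along the bijections $\rho_s\tp$ and lift through $\wh\jmath$. This gives a morphism $Q\to\wh P$ with $s\mapsto E_s$ and $\varphi\mapsto\varphi^\flat$. Compose it with $\wh F$, transport along the $\sigma_s$, and lift through $\eta\colon S\to\wh S$. The result is a morphism $G$ with $Gs=u_s$ and
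\[G\varphi(z)=\exists x.\,F\varphi^\flat(x)\wedge\textstyle\bigwedge_i\sigma_{s_i}(x_i,z_i).\]
Since $(j\psi)^\flat=\psi$, we have $Gj=F$. Since $\rho_s^\flat=E_s$, we have $G\rho_s=FE_s\cp\sigma_s=\sigma_s$.
\end{proof}

\begin{lemma}[Extending 2-cells]\label{lem.extend2}
For every Morita equivalence $j\colon P\to Q$ and calculus $S$, the functor $\Hom(Q,S)\to\Hom(P,S)$ is fully faithful.
\end{lemma}
\begin{proof}
Given $\alpha\colon Gj\Rightarrow G'j$, put $\beta_s=G\rho_s\tp\cp\alpha_{\Gamma_s}\cp G'\rho_s$. This is total and single-valued because $\alpha$ preserves $E_s$. By \eqref{eqn.flat}, $\beta$ preserves $\varphi$ because $\alpha$ preserves $\varphi^\flat$. So $\beta$ is a 2-cell. Any function $Gs\to G's$ that, together with $\alpha_{\Gamma_s}$, preserves $\rho_s$ is contained in $\beta_s$, and so equals it. This proves uniqueness. It also proves $\beta_{jt}=\alpha_t$, since $\rho_{jt}$ lies in the image of $j$.
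\end{proof}

\subsection{Regular and exact categories}

A predicate $\varphi\in P(\Gamma)$ determines the \emph{coreflexive} per $\varphi(x)\wedge x=x'$, whose splittings are the \emph{tabulations} of $\varphi$. Let $P^+$ be the restriction of $\wh P$ to the coreflexive pers. The category of types and functions of $P^+$ is $\syn P$. It is regular, and its subobjects are the predicates of $P^+$ \cite[Theorem 7.3 and \S7.4]{FS}. We therefore identify $P^+$ with $\prd\syn P$. Allowing contexts $(\Gamma,\Sigma)$, as in \cite{FS}, would only add isomorphic copies of objects.

\begin{proposition}\label{prop.recognize}
A calculus $S$ is isomorphic to $\prd\cR$ for a regular category $\cR$ iff every predicate has a tabulation. It is isomorphic to $\prd\cR$ for an exact category $\cR$ iff every per splits.
\end{proposition}
\begin{proof}
In $\prd\cR$, a subobject is tabulated by its domain. Conversely, if $S$ has tabulations then $\eta\colon S\to\prd\syn S$ is an equivalence. The category $\cR$ of types and functions of $S$ is then equivalent to $\syn S$, so it is regular and $S\cong\prd\cR$. A per of $\prd\cR$ is an equivalence relation on a subobject of a product, and a splitting is a regular epimorphism with that kernel pair. This gives the second statement.
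\end{proof}

\section{Model structures from splitting rules}\label{sec.model}

Fix a splitting rule $\cD$, and say \emph{complete} for $\cD$-complete. We construct the completion of $P$ inside $\wh P$ and use it to define a model structure.

\subsection{The completion functor}

Completeness is invariant under equivalence. Indeed, let $e\colon S\to S'$ have pseudo-inverse $e'$, with $S$ complete. If $E\in\cD(S')$, then $e'E$ splits, hence so does $ee'E$, and hence so does $E$ by Lemma~\ref{lem.hat}(ii).

Call a set of types of $\wh P$ \emph{closed} if it is closed under isomorphism and the restriction of $\wh P$ to it is complete. Every per of $\wh P$ has a splitting, unique up to isomorphism, and morphisms preserve both splittings and $\cD$. It follows that the set of all types is closed, that intersections of closed sets are closed, and that preimages of closed sets under $\wh F$ are closed.

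Let $LP$ be the restriction of $\wh P$ to the least closed set containing the image of $\eta$. By the statement about preimages, $\wh F$ restricts to $LF\colon LP\to LQ$. We write $E\in LP$ when the per $E$ is a type of $LP$. By definition, $\cW_\cD$ consists of those $F$ for which $LF$ is an equivalence.

\begin{lemma}\label{lem.W}
\leavevmode
\begin{enumerate}
\item $S$ is complete iff every $E\in LS$ splits in $S$.
\item $F\colon P\to Q$ lies in $\cW_\cD$ iff it is fully faithful and each type of $Q$ splits $FE$ for some $E\in LP$.
\item $\cW_\cD$ consists of Morita equivalences, and contains the equivalences and each $\eta\colon P\to LP$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If every $E\in LS$ splits, then $S$ is equivalent to the complete calculus $LS$. If $S$ is complete, then the types of $\wh S$ isomorphic to some $\eta t$ form a closed set, which therefore contains $LS$.

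(ii) If $LF$ is an equivalence, then $F$ is fully faithful by naturality of $\eta$, and each $\eta s$ is isomorphic to some $FE$ with $E\in LP$. Conversely, consider the types of $\wh Q$ isomorphic to some $FE$ with $E\in LP$. They span a calculus equivalent to $LP$, so they form a closed set. This set contains the image of $\eta$ and hence contains $LQ$.

Part (iii) follows from (ii) and Lemma~\ref{lem.hat}(iii).
\end{proof}

\subsection{The model structure}

Call $p\colon X\to Y$ a \emph{$\cD$-fibration} if, for each $E\in LX$, every splitting of $pE$ is the image of a splitting of $E$.

\begin{theorem}\label{thm.model}
There is a $\Cat$-enriched model structure on $\rgcalc$ whose weak equivalences are $\cW_\cD$, whose cofibrations are the morphisms injective on types, and whose fibrations are the $\cD$-fibrations. Its fibrant objects are the complete calculi. For complete $S$, the functor $\Hom(LP,S)\to\Hom(P,S)$ is an equivalence that is surjective on objects.
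\end{theorem}
\begin{proof}
Since $L$ is a functor, all three classes are closed under retracts, and $\cW_\cD$ has the two-out-of-three property.

\emph{Trivial fibrations.} A fully faithful morphism that is surjective on types is a $\cD$-fibration and an equivalence. Conversely, let $p\colon X\to Y$ be a $\cD$-fibration in $\cW_\cD$. It is fully faithful. Each type of $Y$ splits some $pE$ with $E\in LX$, and so lies in the image of $p$. Thus Lemma~\ref{lem.basic}(iv) supplies the first weak factorization system.

\emph{Lifting.} Let $j\colon P\to Q$ be a trivial cofibration, let $p$ be a $\cD$-fibration, and suppose $pu=vj$. By Lemma~\ref{lem.W}(ii) we may take $E_s\in LP$ in Lemma~\ref{lem.extend}. Each splitting $(vs,v\rho_s)$ of $puE_s$ lifts to a splitting of $uE_s$. These lifts determine $G$ with $Gj=u$, and $pG=v$ by the uniqueness in Lemma~\ref{lem.extend}.

\emph{Factorization.} Given $F\colon P\to Q$, let $\Theta$ be the set of triples $(E,s,\rho)$, where $E\in LP$ and $(s,\rho)$ splits $FE$. Let $X$ be the restriction of $\wh P$ to the disjoint union of the types of $P$ and $\Theta$, along $t\mapsto\eta t$ and $(E,s,\rho)\mapsto E$. Let $j\colon P\to X$ be the inclusion. Each type $\xi=(E,s,\rho)$ splits $jE$ through a predicate $\iota_\xi$, by Lemma~\ref{lem.hat}(iii). So $j$ is a trivial cofibration, and Lemma~\ref{lem.extend} gives $p\colon X\to Q$ with $pj=F$, $p\xi=s$, and $p\iota_\xi=\rho$.

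To see that $p$ is a $\cD$-fibration, let $E'\in LX$ and let $(s,\sigma)$ split $pE'$. Since $Lj$ is an equivalence, there is a bijection $\beta\colon E'\to jE$ in $\wh X$ with $E\in LP$. Then $\xi=(E,s,(p\beta)\tp\cp\sigma)$ lies in $\Theta$, and $(\xi,\beta\cp\iota_\xi)$ is a splitting of $E'$ with image $(s,\sigma)$.

We now have a model structure. Each per of the terminal calculus has exactly one splitting, so Lemma~\ref{lem.W}(i) identifies the fibrant objects.

\emph{Enrichment.} Let $\mathcal{K}$ be a small category. The tensor $\mathcal{K}\otimes P$ is presented by a copy of $P$ for each object of $\mathcal{K}$ and the components of a 2-cell for each arrow, subject to functoriality. A type of the cotensor $S^{\mathcal{K}}$ is a $\mathcal{K}$-indexed diagram of types and functions of $S$. A predicate is a family of predicates preserved by these functions, and the operations are componentwise.

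A $\cD$-fibration $p\colon X\to Y$ lifts bijections out of $pt$, since these are the splittings of the image of $\eta t\in LX$. Suppose given $G\colon B\to X$ and an isomorphism $(\alpha,\beta)$ out of its image under \eqref{eqn.sm7}. Transport $G$ along $\alpha_a$ at each type $ia$, and along a lift of $\beta_b$ at each remaining type $b$. This shows that \eqref{eqn.sm7} is an isofibration. If $p$ or $i$ is trivial, then \eqref{eqn.sm7} is surjective on objects by lifting, and fully faithful by Lemma~\ref{lem.basic}(ii) or Lemma~\ref{lem.extend2} respectively. The last claim is the case where $i=\eta$ and $Y$ is terminal.
\end{proof}

\section{Implicit definitions in regular logic}\label{sec.beth}

We now work towards the converse. We show that predicates, and then types, that can always be adjoined conservatively and uniquely must be definable.

\subsection{Implicitly defined predicates}

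\begin{definition}
A morphism $f\colon A\to B$ is \emph{pure} if for each $F\colon A\to X$ there is a conservative $c\colon X\to X'$ such that $cF$ extends along $f$. Equivalently, every pushout of $f$ is conservative.
\end{definition}

\begin{theorem}\label{thm.beth}
A pure epimorphism of regular calculi that is bijective on types is an isomorphism.
\end{theorem}

The proof begins with a standard compactness argument.

\begin{lemma}\label{lem.preservation}
Let $A\subseteq B$ be a subcalculus with the same types. If $\theta\in B(\Gamma)$ is preserved by every $A$-homomorphism between $\Set$-models of $B$, then $\theta\in A(\Gamma)$.
\end{lemma}
\begin{proof}
Let $\Phi=\{\varphi\in A(\Gamma)\mid\theta\vdash\varphi\}$. For each $\varphi\in A(\Gamma)\setminus\Phi$, completeness gives a model of $B$ with a tuple satisfying $\theta$ but not $\varphi$. Their product is a model $M$ with a tuple $m$ that satisfies $\theta$, and whose $A$-predicates are exactly $\Phi$.

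Let $N$ be a model of $B$ with a tuple $n$ satisfying $\Phi$. If $M$ satisfies $\psi(m,m')$ with $\psi$ in $A$, then $\exists z.\,\psi(x,z)$ lies in $\Phi$ and so holds of $n$. By compactness there are an elementary extension $N'$ of $N$ and an $A$-homomorphism $M\to N'$ sending $m$ to $n$. Hence $\theta(n)$ holds in $N'$, and so in $N$. Thus $\Phi$ implies $\theta$ in every model. By compactness a single $\varphi\in\Phi$ does so, and then $\theta=\varphi$ by completeness.
\end{proof}

An epimorphism gives information only about isomorphisms of models. To reach a homomorphism $M\to N$, we build a model that looks like $N$ at every finite stage and like $M$ in the limit.

\begin{proof}[Proof of Theorem~\ref{thm.beth}]
A pure morphism is conservative, so we may regard ours as an inclusion $A\subseteq B$. Since it is epic, a model of $A$ in a regular category has at most one expansion to a model of $B$. By transport,
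\begin{equation}\label{eqn.iso}
\text{every $A$-isomorphism between models of $B$ is a $B$-isomorphism.}
\end{equation}
Let $h\colon M\to N$ be an $A$-homomorphism between $\Set$-models of $B$. By Lemma~\ref{lem.preservation}, it suffices to show that $h$ preserves every predicate $\psi$ of $B$.

\emph{Step 1: an interpolating model.} For each type $t$ put
\[K_t=\{(m;n_0,n_1,\dots)\in M_t\times N_t^{\nn}\mid n_i=h(m)\text{ for all large }i\},\]
and interpret the predicates of $A$ coordinatewise. This is a model of $A$. To witness a quantifier, choose a witness $m$ in $M$, use $h(m)$ in all large coordinates, and choose witnesses in the finitely many others.

Let $\pi\colon K\to M$ and $e\colon K\to N$ return $m$ and $n_0$. Let $s_k\colon K\to K$ delete $n_0,\dots,n_{k-1}$, and let $c_k\colon K\to N^k$ return these coordinates. Then
\begin{equation}\label{eqn.decomp}
(s_k,c_k)\colon K\longrightarrow K\times N^k
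\end{equation}
is an isomorphism of $A$-models for each $k$. The $A$-homomorphism $m\mapsto(m;hm,hm,\dots)$ is a section of $\pi$. Moreover, for tuples $x,x'$ in $K$ and $k$ ranging over $\nn$,
\begin{equation}\label{eqn.sequents}
\vdash\pi s_kx=\pi x,\qquad
\pi x=\pi x'\vdash\exists k.\,s_kx=s_kx',\qquad
\vdash\exists k.\,es_kx=h\pi x.
\end{equation}

\emph{Step 2: expanding it.} Let $\cR$ be a small full subcategory of $\Set$, closed under finite products and subsets, that contains $\nn$ and all the sets $M_t$, $N_t$, $K_t$, and $\coprod_kN_t^k$. Apply purity to $K\colon A\to\prd\cR$, and compose the resulting $\prd\cR\to X'$ with $X'\to\prd\syn X'$. By Lemma~\ref{lem.prd} we obtain a regular functor $H\colon\cR\to\cR'$ that reflects entailment, and an expansion $K'$ of $HK$ to a model of $B$. We reason in the internal logic of $\cR'$ and omit $H$ from the notation. The sequents \eqref{eqn.sequents} are regular, so they still hold, with $k$ now a variable of type $H\nn$.

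We claim that for every predicate $\psi$ of $B$,
\begin{equation}\label{eqn.shift}
\psi^{K'}(x)\vdash\psi^{K'}(s_kx)\qquad\text{and}\qquad\psi^{K'}(x)\vdash\psi^N(ex).
\end{equation}
In the slice $\cR/\nn$, the family $(N^k)_k$ is a model of $B$, and \eqref{eqn.decomp} is a single isomorphism of $A$-models. Apply the regular functor $\cR/\nn\to\cR'/H\nn$. The domain now underlies the constant $B$-model $K'$, and the codomain underlies the product of $K'$ with the image of $(N^k)_k$. By \eqref{eqn.iso} we have a $B$-isomorphism, and its first component gives the first sequent. The second follows in the same way from $(s_1,e)\colon K\cong K\times N$.

\emph{Step 3: passing to the limit.} For each predicate $\psi$ of $B$, define a predicate on $HM$ by
\[\psi^\circ(y)=\exists x.\,\psi^{K'}(x)\wedge\pi x=y.\]
If $\psi$ lies in $A$, then $\psi^\circ=\psi^M$, because $\pi$ and its section are $A$-homomorphisms. In particular, $(-)^\circ$ preserves $\true$ and equality. It commutes with $\exists$ and with permutations of variables, and with adding unused variables because $\pi$ is surjective.

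It also preserves meets. One entailment is clear. For the other, suppose $\psi^{K'}(x)$ and $\chi^{K'}(x')$ hold, with $\pi x=\pi x'=y$. By \eqref{eqn.sequents} there is a $k$ with $s_kx=s_kx'$. This tuple lies over $y$, and it satisfies $\psi\wedge\chi$ by \eqref{eqn.shift}. Finally, identification of variables is expressible through the operations already treated.

Thus $(-)^\circ$ is an expansion of the $A$-model $HM$ to $B$. By uniqueness of expansions, $\psi^\circ=\psi^M$ for every $\psi$ in $B$.

\emph{Step 4: conclusion.} Suppose $\psi^M(y)$. By Step 3 there is an $x$ with $\psi^{K'}(x)$ and $\pi x=y$. By \eqref{eqn.sequents} there is a $k$ with $es_kx=hy$, and then $\psi^N(hy)$ holds by \eqref{eqn.shift}. So $\psi^M(y)\vdash\psi^N(hy)$ holds in $\cR'$. Since $H$ reflects entailment, it holds in $\Set$.
\end{proof}

\begin{example}\label{ex.beth}
Purity cannot be weakened to conservativity. Let $A$ be the theory of a Boolean algebra with an ideal $I$. Let $B$ add an ideal $J$, with the axioms $I(x)\wedge J(x)\vdash x=0$ and $\vdash\exists b.\,I(b)\wedge J(\neg b)$. If $J'$ is a second such ideal, with witness $b'$, then $J(x)$ entails $x\le\neg b'$ and hence $J'(x)$. So $A\to B$ is epic. It is conservative, because each $\Set$-model of $A$ is a directed union of finite models, all of which expand to $B$. It is not invertible, because the $A$-homomorphism $(2,\{0\})\to(2,2)$ does not preserve $J$.

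The theorem also depends on the logic. In coherent logic, adjoining a complement to a generic predicate is a pure epimorphism that is not invertible.
\end{example}

\subsection{Implicitly defined types}

Let $j\colon P\to Q$ be injective on types. Form $A_j=Q\sqcup_PQ$, with inclusions $i_0,i_1$ and codiagonal $\nabla\colon A_j\to Q$. Let $B_j=\nabla^*Q$. Then $\nabla$ factors as a morphism $f_j\colon A_j\to B_j$ that is bijective on types, followed by an equivalence.

\begin{lemma}\label{lem.cylinder}
The functor $\Iso(Q,S)\to\Iso(P,S)$ is an equivalence iff every $P\to S$ extends along $j$ and every $A_j\to S$ extends uniquely along $f_j$.
\end{lemma}
\begin{proof}
By transport the functor is an isofibration of groupoids, so it is an equivalence iff its fibres are contractible. The first condition says that the fibres are nonempty. A morphism $A_j\to S$ is a pair $G_0,G_1$ in one fibre. We claim that its extensions along $f_j$ correspond to the isomorphisms $G_0\Rightarrow G_1$ in that fibre.

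The equality predicates of $Q$ give bijections in $B_j$ between the two copies of each type, and an extension sends these to such an isomorphism. Conversely, given an isomorphism, transport the composite of $B_j\to Q$ and $G_0$ along it at the second copies. These constructions are inverse, since $B_j$ is generated by the first copy of $Q$ and those bijections.
\end{proof}

\begin{theorem}\label{thm.rigid}
Let $\cF$ be a class of calculi such that every calculus has a conservative morphism to a member of $\cF$. If $j\colon P\to Q$ induces an equivalence $\Iso(Q,S)\to\Iso(P,S)$ for every $S\in\cF$, then $j$ is a Morita equivalence.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem.basic}(iv) we may assume that $j$ is injective on types.

\emph{Density.} By Lemma~\ref{lem.cylinder}, $f_j$ is pure. It is also epic: two morphisms $B_j\to X$ that agree on $A_j$ agree on types, and they become equal after a conservative morphism from $X$ into $\cF$. So $f_j$ is invertible by Theorem~\ref{thm.beth}.

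Let $s$ be a type outside the image of $j$. There is now a predicate $\theta\in A_j(i_0s,i_1s)$ with $\nabla\theta=\id_s$. It is an existentially quantified conjunction of predicates from the two copies of $Q$. Only variables with types from $P$ can be shared between the copies, so
\[\theta(y,y')=\exists x.\,i_0\alpha(x,y)\wedge i_1\beta(x,y')\]
for some context $\Gamma$ of $P$ and $\alpha,\beta\in Q(j\Gamma,s)$. Applying $\nabla$ gives $\alpha\tp\cp\beta=\id_s$. Put $\rho=\alpha\wedge\beta$. Then $\rho\tp\cp\rho\vdash\id_s$, and setting $y'=y$ gives $\vdash\exists x.\,\rho(x,y)$. Hence $\rho\tp\cp\rho=\id_s$.

\emph{Full faithfulness.} Factor $j$ as $g\colon P\to j^*Q$ followed by $j^*Q\to Q$. The second morphism is a Morita equivalence by what we have just shown. The first is bijective on types, and it is pure by Lemma~\ref{lem.cylinder}.

Suppose $G_0,G_1\colon j^*Q\to X$ agree on $P$. By Lemmas~\ref{lem.hat}(iii) and~\ref{lem.extend}, both $\eta G_0$ and $\eta G_1$ extend to morphisms $Q\to\wh X$. Compose these with a conservative morphism from $\wh X$ into $\cF$. The composites agree on $P$, so they are related by an invertible 2-cell that is the identity at the types of $P$. They therefore agree on $j^*Q$, and conservativity gives $G_0=G_1$. Thus $g$ is epic, and it is invertible by Theorem~\ref{thm.beth}.
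\end{proof}

\section{Every conservative reflection comes from a splitting rule}\label{sec.classification}

We can now prove Theorem~\ref{thm.classification}. In both parts, the ``if'' direction is contained in Lemma~\ref{lem.W} and Theorem~\ref{thm.model}.

\subsection{Bireflective classes}

\begin{proof}[Proof of Theorem~\ref{thm.classification}(i)]
Let $\cF$ be conservatively bireflective. Define $\cD(P)$ to be the set of pers $E$ such that $FE$ splits for every $F\colon P\to S$ with $S\in\cF$. This is a splitting rule, and every member of $\cF$ is $\cD$-complete.

Conversely, let $P$ be $\cD$-complete, with unit $j\colon P\to P'$. By Theorem~\ref{thm.rigid}, $j$ is fully faithful and each type $s$ of $P'$ splits some $jE$. Every morphism from $P$ into $\cF$ is isomorphic to one that factors through $j$, so $E\in\cD(P)$ by Lemma~\ref{lem.hat}(ii). Hence a type $t$ of $P$ splits $E$, and $jt\cong s$. So $j$ is an equivalence and $P\in\cF$.
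\end{proof}

The largest splitting rule selects all pers. By Proposition~\ref{prop.recognize}, its complete calculi are those of exact categories, which proves the last sentence of Theorem~\ref{thm.classification}. For this rule $LP=\wh P$, and the weak equivalences are all the Morita equivalences. Note also that, by Theorem~\ref{thm.model}, every conservative bireflection automatically has its universal property for non-invertible 2-cells as well.

\subsection{Model structures}

We have assumed nothing about cofibrations, so we must first get some control over trivial fibrations.

\begin{lemma}\label{lem.trivfib}
In a model structure on $\rgcalc$ whose weak equivalences are conservative, every trivial fibration is fully faithful and surjective on types. Hence every morphism that is injective on types is a cofibration.
\end{lemma}
\begin{proof}
Let $p\colon X\to Y$ be a trivial fibration, and regard $X(\Gamma)$ as a subset of $Y(p\Gamma)$. For $Z\to Y$, the pullback $X_Z\to Z$ is a weak equivalence. The predicates of $X_Z$ are those predicates of $Z$ whose images in $Y$ belong to $X$. Two-out-of-three gives:
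\begin{quote}
$(*)$ If $q\colon Z'\to Z$ is a morphism over $Y$ and $X_{Z'}\to X_Z$ is invertible, then $q$ is conservative.
\end{quote}
Let $V=\langle a\rangle$ and $V'=\langle a;U\mid\exists x.\,\true\vdash\exists x.\,U(x)\rangle$. In a nonempty context, a predicate of $V'$ is a partition of the variables into blocks of equal ones, with some blocks marked by $U$. In the empty context, both calculi have just the predicates $\true$ and $\exists x.\,\true$. The morphism $V'\to V$ that sends $U$ to $\true$ is not conservative. A type $y$ of $Y$ determines morphisms $V'\to V\to Y$.

\emph{Types lift.} If no type of $X$ lay over $y$, then $X_{V'}$ and $X_V$ would have no types and the same predicates in the empty context. This contradicts $(*)$.

\emph{Equations lift.} For types $c,c'$ over $y$, write $c\sim c'$ if the equality predicate of $y$ lies in $X(c,c')$. This is an equivalence relation on the types of $X_{V'}$. If a predicate of $X_{V'}$ puts two variables in one block, then their types are related, as one sees by quantifying away the other variables.

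Fix $c$, and define $r\colon X_{V'}\to V'$ by erasing the marks on all blocks whose types are not related to $c$. No block meets two classes, so $r$ is a morphism. The morphism $V'\to X_{V'}$ that sends $a$ to $c$, and each predicate to itself, is a section both of $r$ and of the projection. So $r$ is a weak equivalence. If there were a type $c'\not\sim c$, then $r$ would identify $U$ with $\true$ on $c'$. Hence all types over $y$ are related. It follows that $X(\Gamma)$ depends only on $p\Gamma$, and these subsets form a subcalculus $Y^\circ\subseteq Y$.

\emph{Predicates lift.} Suppose that an $n$-ary predicate $\theta$ of $Y$ lies outside $Y^\circ$. Let $Z=\langle a_1,\dots,a_n;R\rangle$ be free on a predicate on $n$ distinct types, and map it to $Y$ by $R\mapsto\theta$. Let $Z'$ be the subcalculus of $Z\times\prd(\mathsf{FinSet})$ with types $(a_i,\{0,1\})$ that is generated by
\[R_0=(R,\{0,1\}^n)\qquad\text{and}\qquad R_1=(R,\{0,1\}^n\setminus\{(0,\dots,0)\}).\]
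The projection $q\colon Z'\to Z$ is bijective on types and surjective on predicates, and it is not conservative. To contradict $(*)$, it suffices to show that a predicate $\varphi$ of $Z$ with image in $Y^\circ$ has only one preimage under $q$.

Write a preimage as an existentially quantified conjunction of atoms $R_0$, $R_1$ and equations between free variables. Suppose some atom has only free variables $z_1,\dots,z_n$. Substitute $z_i$ for every free variable of type $a_i$ in $\varphi$. The result entails $R(z)$, and is entailed by it, since $z_i$ can witness every bound variable of type $a_i$. This would put $\theta$ in $Y^\circ$. So every atom contains a bound variable, and setting all bound variables to $1$ satisfies all atoms. The second component of the preimage is therefore the subset cut out by the equations. This is the value of $\varphi$ in the model with $a_i=\{0,1\}$ and $R=\true$, so it depends only on $\varphi$.

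The last statement follows from Lemma~\ref{lem.basic}(iv).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.classification}(ii)]
Take a model structure with weak equivalences $\cW$, and let $\cF$ consist of the calculi equivalent to a fibrant one. Call a morphism \emph{local} if it induces an equivalence on $\Iso(-,S)$ for all $S\in\cF$, or equivalently for all fibrant $S$. We show that $\cW$ is the class of local morphisms.

Let $j\colon P\to Q$ lie in $\cW$. Since $\cW$ contains the equivalences, we may assume that $j$ is injective on types. It is then a trivial cofibration by Lemma~\ref{lem.trivfib}. So is its pushout $i_0\colon Q\to A_j$, and hence $\nabla\in\cW$. As $B_j\to Q$ is an equivalence, $f_j$ lies in $\cW$, and it too is a trivial cofibration. The same reasoning puts the codiagonal $B_j\sqcup_{A_j}B_j\to B_j$ in $\cW$. That codiagonal is conservative, split epic, and bijective on types, so it is invertible, and $f_j$ is epic. By Lemma~\ref{lem.cylinder}, $j$ is local.

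Conversely, a local morphism induces a local morphism between fibrant replacements of its domain and codomain. The latter is an equivalence by the Yoneda lemma. So the original morphism lies in $\cW$.

Fibrant replacement now shows that $\cF$ is conservatively bireflective. By part (i), it is the class of $\cD$-complete calculi for some $\cD$. The argument above applies equally to the model structure of Theorem~\ref{thm.model}, which has the same class $\cF$. Therefore $\cW=\cW_\cD$.
\end{proof}

\begin{remark}\label{rem.sharp}
Conservativity is needed, since the class of all morphisms is the class of weak equivalences of a model structure. To see that the other hypothesis is needed, consider
\[k\colon\langle a,a';\iota\mid\iota\colon a\to a'\text{ is a bijection}\rangle\longrightarrow\langle a;\iota\mid\iota\colon a\to a\text{ is a bijection}\rangle.\]
The calculi orthogonal to $k$ are those in which isomorphic types are equal, and they form a reflective subcategory of the 1-category $\rgcalc$. The units are conservative, because every calculus has a fully faithful morphism to a skeleton. In a locally presentable category, the morphisms inverted by a reflector form the left class of a factorization system \cite{CHK}. They are thus the weak equivalences of a model structure in which every morphism is a cofibration. Here they are conservative, but they include $k$, which is not fully faithful.
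\end{remark}

\section{Regular categories are the fibrant regular calculi}\label{sec.regular}

It remains to apply the general theory to the rule that selects the coreflexive pers, and to compare the outcome with a strict adjunction.

\subsection{The syntactic model structure}

A morphism $p\colon X\to Y$ \emph{lifts tabulations} if, for each predicate $\varphi$ of $X$, every tabulation of $p\varphi$ is the image of a tabulation of $\varphi$.

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Let $\cD$ select the coreflexive pers, and take the model structure of Theorem~\ref{thm.model}. Part (ii) is Lemma~\ref{lem.prd} and Proposition~\ref{prop.recognize}.

By Lemma~\ref{lem.hat}(iii), $LP$ contains $P^+=\prd\syn P$. As $P^+$ is complete, $LP$ is its closure under isomorphism. So $P^+\to LP$ is an equivalence, natural in $P$, and $\cW_\cD$ is the class of syntactic equivalences. Also $\eta\colon P\to P^+$ is a trivial cofibration, and (iii) follows from \eqref{eqn.sm7} and Lemma~\ref{lem.prd}.

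Each $E\in LX$ is isomorphic in $\wh X$ to a coreflexive per, so the fibrations are the morphisms that lift tabulations. These are detected by right lifting against
\[\langle a_1,\dots,a_n;R\rangle\longrightarrow\langle a_1,\dots,a_n,b;R,\rho\mid(b,\rho)\text{ tabulates }R\rangle,\qquad n\ge0.\]
The trivial fibrations are detected by right lifting against
\[\langle\,\rangle\to\langle a\rangle,\qquad
\langle a_1,\dots,a_n\rangle\to\langle a_1,\dots,a_n;R\rangle,\qquad
\langle a_1,\dots,a_n;R,R'\rangle\to\langle a_1,\dots,a_n;R\rangle.\]
This proves (i).

For (iv), use the nerves of the groupoids $\Iso(P,Q)$ as mapping spaces, and tensor and cotensor with a simplicial set through its fundamental groupoid. By \eqref{eqn.sm7} this makes $\rgcalc$ a simplicial model category. The localization of a simplicial model category is its simplicial subcategory of fibrant and cofibrant objects \cite{DK}. Every calculus is cofibrant, so (iv) follows from (ii).

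For uniqueness, take any model structure with these weak equivalences in which every $\prd\cR$ is fibrant. Morphisms injective on types are cofibrations by Lemma~\ref{lem.trivfib}. Let $\mathcal{I}$ be the category with two objects and one arrow in each hom-set. The morphism from $\prd\mathcal{I}$ to the terminal calculus is a trivial fibration. Morphisms into $\prd\mathcal{I}$ are arbitrary two-colourings of the types, so every cofibration is injective on types. The cofibrations and weak equivalences determine the model structure.
\end{proof}

The two main theorems combine into a statement about regular categories alone.

\begin{corollary}
Let $\mathcal{C}$ be a full subcategory of the $(2,1)$-category of regular categories that is closed under equivalence and bireflective, with conservative units. Then $\mathcal{C}$ contains every exact category.
\end{corollary}
\begin{proof}
A conservative regular functor reflects inclusions of subobjects. Composing the units with $P\to\prd\syn P$ shows that the calculi isomorphic to some $\prd\cR$ with $\cR\in\mathcal{C}$ form a conservatively bireflective class. Apply Theorem~\ref{thm.classification}.
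\end{proof}

\subsection{How strict the reflection can be}

The equivalence in Theorem~\ref{thm.main}(iii) cannot be improved to an isomorphism, even by changing $\syn$ or by choosing special representatives of the regular categories. In particular there is no strict 2-adjunction, whatever 2-cells are used.

\begin{proposition}\label{prop.nogo}
If the restriction of $\prd$ to a full subcategory of the 1-category $\rgcat$ has a left adjoint, then every object of that subcategory is a preorder.
\end{proposition}
\begin{proof}
Apply the left adjoint to the free calculus on two types. We obtain a regular category $\mathcal{E}$ with objects $x,y$ such that, for $\cR$ in the subcategory, $F\mapsto(Fx,Fy)$ is a bijection from regular functors $\mathcal{E}\to\cR$ to pairs of objects. Let $z$ be a product of $x$ and $y$, and suppose that $a\in\cR$ is not subterminal. The functors given by $(1,a)$ and $(a,1)$ show that $z\ne x$ and $z\ne y$.

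Let $F$ be given by $(a,a)$. Conjugate $F$ by the symmetry of $Fz=a\times a$ at $z$, and by identities elsewhere. The result is a regular functor with the same values at $x$ and $y$, so it equals $F$. Hence the two projections $a\times a\to a$ coincide, a contradiction. So every object of $\cR$ is subterminal.
\end{proof}

A strict adjunction is available if one gives up fullness and equips regular categories with chosen tabulations, as in the $\tau$-categories of Freyd and Scedrov \cite{FrS}.

\begin{proposition}
The functor $\prd\syn$ underlies a monad on $\rgcalc$ whose algebras are regular categories with a coherent choice of tabulations. Thus $\syn$ is strictly left adjoint to $\prd$ when the latter is defined on these algebras and the regular functors that preserve the choices. The counit is an equivalence.
\end{proposition}
\begin{proof}
Define $P^{++}\to P^+$ by sending the type $\big(((\Gamma_1,\varphi_1),\dots,(\Gamma_n,\varphi_n)),\psi\big)$ to $(\Gamma_1\cdots\Gamma_n,\psi)$, and each predicate to itself. The monad laws hold because concatenation is associative and unital.

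An algebra $a\colon S^+\to S$ makes $S$ a retract of a fibrant calculus, so $S\cong\prd\cR$. By Lemma~\ref{lem.extend}, a retraction $a$ of $\eta$ is a choice of tabulations in which each type tabulates its own $\true$ by the identity. Coherence is the remaining algebra law: the chosen tabulation of a relation among chosen tabulations is the chosen tabulation of the flattened relation. The adjunction is that of Eilenberg and Moore. Its counit $a$ is a retraction of the equivalence $\eta\colon S\to S^+$, and so is an equivalence.
\end{proof}

\end{document}
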